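# Private Release of Directed Cuts and Subgraph Densities: Computational Hardness via Forced Densification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study edge-differentially private (DP) synthetic graphs with mixed multiplicative and additive error. For undirected cuts, recent polynomial-time algorithms attain the near-linear additive error that previously required exponential time. We show that efficiency has a polynomial price for two closely related query families, at every constant multiplicative factor.

For directed cuts, polynomial time requires additive error $n^{1+\Omega(1)}$, whereas exponential time achieves $\tilde O(n)$. This result assumes a planted XOR conjecture, which we introduce and support with a lower bound against polynomials of degree $n^{\Omega(1)}$. For the densities of all subgraphs, polynomial time requires additive error $n^{1/2-o(1)}$, whereas exponential time achieves $\mathrm{polylog}(n)$. This result assumes only the planted clique conjecture, and it is tight. Both reductions use the fact that a private algorithm, run on a randomly subsampled graph, must place weight on edges that it was never given.

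## 1 Introduction

Differential privacy [DMNS06] limits what a published object reveals about any single record. For network data, the records are edges, and a convenient object to publish is a *synthetic graph*: a nonnegatively weighted graph on the same vertices, on which an analyst can run any existing algorithm.

The best-studied goal is to preserve every cut of an undirected graph [GRU12, BBDS12]. With purely additive error, the optimal bound is about $n^{3/2}$ [EKKL20]. With an additional factor of $1+\zeta$, exponential time achieves additive error $\tilde O(n)$ [BBDS12]. Efficient algorithms reached $n^{5/4+o(1)}$ [ACD+25], then $n^{13/12+o(1)}$ [FLP+26], and finally $\tilde O(n)$ [EKK+26] and the optimal $O(n\log n)$ [LM26]. Thus there is no computational gap for undirected cuts.

The same gap remains for two other basic families of edge counts:

1. the *directed cuts* of a digraph, and
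2. the *densities* $|E(S)|/|S|$ of all induced subgraphs.

In exponential time, the general mechanism of [GGK+25] gives additive error $\tilde O(n)$ for the first family and $\mathrm{polylog}(n)$ for the second. The best worst-case polynomial-time bounds that we know are $O(n^{3/2})$ and $O(\sqrt n)$, and they make no use of the multiplicative slack. Can efficient algorithms close these gaps too?

We answer both questions negatively under average-case assumptions. Our main tool is *densification*, the task of adding edges to a graph while respecting its sparse regions. Privacy and accuracy together force an algorithm to densify its input. If the input hides a sparse region, the new edges must avoid it, and so they reveal where it is.

### 1.1 Our Contributions

Throughout, $\varepsilon$ is any constant, $\delta=n^{-2}$, and algorithms succeed with probability at least $1-1/n$.

**Theorem 1.1 (Informal; see Theorem 6.1).** *Under the hidden-row XOR conjecture (Conjecture 4.4), no polynomial-time $(\varepsilon,\delta)$-DP algorithm releases a synthetic digraph that preserves all directed cuts within a constant factor and additive error $O(n^{1+1/300})$.*

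**Theorem 1.2 (Informal; see Theorem 6.2).** *Let $\gamma\in(0,1/2)$. Under the planted clique conjecture, no polynomial-time $(\varepsilon,\delta)$-DP algorithm releases a synthetic graph that preserves all subgraph densities within a factor $n^{\gamma/8}$ and additive error $n^{1/2-\gamma}$.*

Both bounds extend to the $(S,T)$-cuts of an undirected graph (Remark 4.2). Table 1 compares them with the upper bounds.

| Queries | Time | (Factor, additive error) | Reference |
|---|---|---|---|
| Undirected cuts | polynomial | $(1+\zeta,\ O(n\log n))$ | [EKK+26, LM26] |
| Directed cuts | exponential | $(1+\zeta,\ \tilde O(n))$ | [GGK+25] |
| Directed cuts | polynomial | $(1,\ O(n^{3/2}))$ | standard, Appendix B |
| Directed cuts | polynomial | **not** $(O(1),\ O(n^{1+1/300}))$ | **Theorem 1.1** |
| Densities | exponential | $(1+\zeta,\ \mathrm{polylog}\,n)$ | [GGK+25], Appendix B |
| Densities | polynomial | $(1,\ O(\sqrt n))$ | standard, Appendix B |
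| Densities | polynomial | **not** $(n^{\gamma/8},\ n^{1/2-\gamma})$ | **Theorem 1.2** |

*Table 1: Bounds for constant $\varepsilon,\zeta,\gamma$. The two lower bounds are conditional.*

The two theorems have different standing. Theorem 1.2 determines the optimal exponent under a standard assumption. Theorem 1.1 rules out near-linear error, but it does not determine the exponent, and **its assumption is new**. We do not know how to derive that assumption from a standard one.

Section 6.3 therefore adds two unconditional results. The first is a low-degree lower bound for our planted problem. The second says that no private algorithm, efficient or not, is accurate for the basic semidefinite relaxation of directed cuts with error $o(n^{3/2})$. The algorithms of [EKK+26, LM26] control their error through the undirected version of this relaxation.

#### 1.1.1 Technical Contributions

**Induced Matchings.** To defeat additive error above $n$, a hidden sparse region must exclude far more than $n$ plausible edges. We build such regions from the induced matchings of Alon, Moitra, and Sudakov [AMS12], which let one vertex play many mutually exclusive roles.

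**Subsampling.** Privacy only shows that non-edges receive weight on average. We subsample the input at a polynomially small rate and apply hypercontractivity. This shows that every pair receives weight in at least one of a few independent trials, which gives the tight exponent in Theorem 1.2.

## 2 Technical Overview

Suppose that $G$ keeps each edge of a public *host* graph $H$ with probability $1/2$, and that a private algorithm outputs weights $w$ supported mostly on $H$. The weight of a pair depends only weakly on whether that pair was kept. Hence $H\setminus G$ receives a constant fraction of the expected weight.

**Ideal Scenario.** Now hide a set $S$ that contains many edges of $H$ and none of $G$. Accuracy makes the total weight inside $S$ small, and nonnegativity rules out cancellation. The non-edges inside $S$ then receive almost no weight, while the others receive noticeable weight. There are two obstacles to finding $S$ this way.

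- **(O1)** The number of host edges inside $S$ must exceed the additive error, yet $S$ must be hard to find.
- **(O2)** The algorithm might always put its weight on a few favored non-edges. A weight of zero then says almost nothing.

**Example 2.1.** Let $H$ be complete. A planted independent set is believed to be hard to find only when $|S|\ll\sqrt n$. It then contains fewer than $n$ pairs, so an algorithm with additive error $n$ may ignore it.

### 2.1 Directed Cuts

In a bipartite digraph, the directed cuts are exactly the *rectangles* $S\times T$. We overcome (O1) by dividing the host edges into classes $(i,a)$, where $i$ is a *selector* and $a\in[q]$ is one of its values. For any choice of one value per selector, some rectangle contains almost all edges of the chosen classes and no other host edge. Such a rectangle has $n^{1+\Omega(1)}$ edges.

For one secret choice $z$, the edges are kept according to a noisy parity pattern, which creates nearly empty sub-rectangles. All other edges are kept at random. The pattern is visible only along cycles, and almost all cycles involve many selectors. This is why $z$ appears hard to find. Further rectangles force the output to stay on the host and to spread over the classes, which resolves (O2).

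### 2.2 Subgraph Densities

For densities, the permitted error on $|E(S)|$ is $\beta|S|$. So (O1) disappears once $|S|\gg\beta$, and the complete host suffices.

To resolve (O2), we show the algorithm only an $n^{-\Omega(1)}$ fraction of the edges. An event of inverse-polynomial probability in such a sample carries little information about the full graph. In particular, the event that a pair is favored cannot be confined to a tiny fraction of full graphs. A few independent trials then give weight to every pair.

## 3 Related Works

**Private Cut Release.** Gupta, Roth, and Ullman [GRU12] studied synthetic graphs for $(S,T)$-cuts with additive error. The efficient algorithms with multiplicative error [ACD+25, FLP+26, EKK+26, LM26] treat undirected cuts $(S,V\setminus S)$. The lower bounds in [EKKL20, EKK+26, LM26] are information-theoretic. Private densest subgraph algorithms [NV21, FHS22] output one vertex set and need not preserve all densities.

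**Hardness of Synthetic Data.** Cryptographic hardness of private synthetic data goes back to [DNR+09, UV11]; see also [GGK+26]. We share their principle that a private generator must produce records it has not seen. Those constructions place a signature in each record, whereas an edge has only $2\log n$ bits. The recent preprint [WR26] also concerns hardness of private release. We have not been able to compare with its full text, and it may overlap with our results, particularly Theorem 1.2.

**Planted Problems and Densification.** Our XOR problem is a planted constraint satisfaction problem [FPV15], and its conjectured threshold is of Kesten–Stigum type [DKMZ11]. Hair and Sahai [HS26] use a different conjecture about random predicates over large alphabets. Graph densification was introduced by Hardt, Srivastava, and Tulsiani [HST12].

## 4 Preliminaries

We collect definitions and two tools here. Other standard facts appear in Appendix A.

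### 4.1 Setting & Notation

We identify a simple graph or digraph on $n$ vertices with its edge set. Two graphs are *neighbors* if they differ in one edge. An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if
$$\Pr[\mathcal A(G)\in O]\le e^\varepsilon\Pr[\mathcal A(G')\in O]+\delta$$
for all neighbors $G,G'$ and all events $O$.

The output is a vector $w\ge0$ indexed by pairs of vertices, which are ordered in the directed case. For a set $Q$ of pairs, $w(Q)$ denotes its total weight.

**Definition 4.1 (Release Algorithms).** The output $w$ is *$(K,a)$-accurate* on $Q$ if
$$|G\cap Q|/K-a\le w(Q)\le K|G\cap Q|+a.$$
A *release algorithm* is an $(\varepsilon,n^{-2})$-DP algorithm, with $\varepsilon$ constant, that on every input *succeeds* with probability at least $1-1/n$. Success has one of the following meanings.

- *Directed cuts, error $(K,\alpha)$:* $w$ is $(K,\alpha)$-accurate on $X\times(V\setminus X)$ for all $X\subseteq V$.
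- *Induced counts, error $(K,\alpha)$:* $w$ is $(K,\alpha)$-accurate on $\binom S2$ for all $S\subseteq V$.
- *Densities, error $(K,\beta)$:* $w$ is $(K,\beta|S|)$-accurate on $\binom S2$ for all $S\subseteq V$.

**Remark 4.2.** Suppose that $w$ is accurate on the edges between any two disjoint sets $S,T$, with additive error $\alpha$ or $\beta(|S|+|T|)$. Averaging over the bipartitions of a set gives error $2\alpha$ for induced counts or $2\beta$ for densities, respectively. So our lower bounds also apply to $(S,T)$-cuts.

### 4.2 Hardness Assumptions

**Conjecture 4.3 (Planted Clique; [Jer92, Kuč95]).** For every constant $\gamma\in(0,1/2)$, no randomized polynomial-time test distinguishes, with error probability $o(1)$, between $G(m,1/2)$ and the same graph with a clique planted on $\lfloor m^{1/2-\gamma}\rfloor$ random vertices.

The *hidden-row XOR problem* has uniformly random secrets $x\in\{0,1\}^d$ and $z\in[q]^N$. We call the elements of $[d]$ *variables* and the elements of $[N]$ *selectors*. The input contains $b$ independent samples for each selector.

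A sample for selector $i$ consists of independent uniform variables $u_1,\dots,u_k\in[d]$ and a table $Y\in\{0,1\}^{q\times k}$. Row $z_i$ of the table is
$$Y[z_i,j]=x_{u_j}\oplus\tau\oplus\xi_j\qquad(j\in[k]).$$
Here $\tau$ is a fresh uniform bit, and the $\xi_j$ are independent $\mathrm{Bernoulli}(\nu)$ bits. All other entries are independent uniform bits. The *load* of the problem is
$$\lambda=\frac{Nbk^2}{qd}.$$

**Conjecture 4.4 (Hidden-Row XOR).** Fix constants $\nu\in(0,1/2)$ and $\gamma>0$. Let $q\to\infty$ with $d,N,k,b\le\mathrm{poly}(q)$, $N\ge q^{1+\gamma}$, and $\lambda\le q^{-\gamma}$. Then no randomized polynomial-time algorithm recovers $z$ with probability $1-o(1)$.

As with other noisy XOR problems, the noise is there to prevent Gaussian elimination.

### 4.3 Tools

Integrating the definition of DP shows that, for neighbors $G,G'$ and any $f$ with values in $[0,\Lambda]$,
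$$\mathbb E f(\mathcal A(G))\le e^\varepsilon\,\mathbb E f(\mathcal A(G'))+\delta\Lambda.\tag{1}$$
The next lemma is a form of the familiar fact that privacy prevents overfitting [DFH+15].

**Lemma 4.5 (Forced Densification).** *Let $G$ be a random graph in which $e$ is absent with probability $p$, independently of the other edges. Let $w=\mathcal A(G)$ and let $f$ take values in $[0,\Lambda]$. Then*
$$p\,e^{-\varepsilon}\big(\mathbb Ef(w)-\delta\Lambda\big)\le\mathbb E\big[f(w)\mathbf 1_{e\notin G}\big]\le p\big(e^\varepsilon\mathbb Ef(w)+\delta\Lambda\big).$$

*Proof.* The middle term equals $p\,\mathbb Ef(\mathcal A(G-e))$. The graphs $G$ and $G-e$ are equal or neighbors, so (1) applies in both directions. ∎

Our second tool is the code-based construction of [AMS12]. Appendix A proves it with the parameters that we need.

**Lemma 4.6 (Induced Matchings; [AMS12]).** *Let $h\ge4$ be a power of $4$ and let $q=h^{24}$. In time $\mathrm{poly}(q)$, one can construct a set $P\subseteq[q]\times[q]$ and a partition of $P$ into blocks of size $h$ such that:*

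1. *every row and every column of $[q]\times[q]$ has at most $q/h$ pairs outside $P$;*
2. *if $(s,a)$ and $(s',a')$ are distinct pairs of one block, then $(s,a')\notin P$.*

By property 2, the pairs of a block have distinct first coordinates and distinct second coordinates. We write $v(s,a)$ for the block containing $(s,a)$.

## 5 Algorithms

We now describe the two reductions. Each uses a release algorithm $\mathcal A$ as a black box.

### 5.1 Recovering Hidden Rows

**Notation.** Let $t$ be a large power of $4$, and set
$$h=t^3,\quad q=t^{72},\quad k=t^{70},\quad N=q^2,\quad d=t^{285},$$
$$M=\lceil\ln^2d\rceil,\quad b=Mq,\quad B=qk.$$
These values satisfy
$$NB=td,\qquad Nq^2/h=d,\qquad\lambda=M/t.\tag{2}$$

**The Host Graph.** One round of the reduction uses $q$ samples per selector, indexed by $s\in[q]$. Write $Y_{i,s}$ and $\tau_{i,s}$ for the table and the hidden bit of sample $(i,s)$.

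A *slot* $(i,s,j)$ is column $j$ of this sample, and $u(i,s,j)$ is its variable. There are $B$ slots per selector and $td$ in total. A slot is *kept* if its variable occurs in no other slot of the same selector.

The left vertices are $L=[d]$. The right vertices $R$ are the pairs $(i,v)$, where $i$ is a selector and $v$ is a block. By (2), $n=|L|+|R|$ lies in $[d,2d]$.

For every kept slot $(i,s,j)$ and every $a$ with $(s,a)\in P$, the host $H$ contains the edge
$$u(i,s,j)\longrightarrow\big(i,\,v(s,a)\big).$$
This edge has *class* $(i,a)$ and *label* $Y_{i,s}[a,j]$.

These edges are distinct. Indeed, the left endpoint and $i$ determine the kept slot, and then $s$ and the block determine $a$. Let $H_c$ be the set of edges of class $c$, so that $|H_c|\le B$. Let $G\subseteq H$ consist of the edges with label $1$.

> **Algorithm 1: RecoverRows**
>
> 1. Divide the samples into $M$ rounds, each with $q$ samples per selector.
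> 2. In each round:
>    1. Permute the selectors at random. For each selector, apply an independent random row permutation to all of its tables. Let $\pi$ be the resulting permutation of $[N]\times[q]$.
>    2. Build $H$ and $G$ from the permuted samples, and let $w=\mathcal A(G)$.
>    3. Let $\bar w$ equal $w$ on each class $c$ with $w(H_c)\le4KB$, and let it be zero elsewhere.
>    4. Set $X_c=\bar w(H_c\setminus G)/B$. For every $(i,a)$, add $X_{\pi(i,a)}$ to the score of $(i,a)$.
> 3. For each $i$, output the value $a$ with the lowest score.

### 5.2 Detecting a Planted Clique

**Notation.** This reduction has its own parameters. Given a graph on $m$ vertices, let $n$ be the largest integer with $(M+1)(n-2)\le m$, where $M=\lceil n^{\gamma/8}\rceil$. Set
$$\rho=n^{-\gamma/8},\qquad\Lambda=3\sqrt n,\qquad\theta=e^{-\varepsilon}n^{-\gamma/4}/12.$$

**Probes.** Let $F$ be an $n$-vertex graph with a non-edge $e$. A *probe* of $(F,e)$ keeps each edge independently with probability $\rho$, giving a graph $F'$. It then draws a uniform bijection $\pi$ from the vertices to $[n]$, computes $w=\mathcal A(\pi(F'))$, and returns $\min\{w_{\pi(e)},\Lambda\}$. Let $g(F,e)$ be the expected value of a probe.

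> **Algorithm 2: DetectClique**
>
> 1. Complement the input. Fix disjoint vertex sets $V_0,\dots,V_M$ of size $n-2$.
> 2. For each pair $e\subseteq V_0$ and each $j\in[M]$, let $F_{e,j}$ be the subgraph induced on $V_j\cup e$, with the edge $e$ removed.
> 3. Estimate each $g(F_{e,j},e)$ by the average of $n^3$ probes.
> 4. Output "planted" if some pair $e$ has all $M$ estimates below $\theta$. Otherwise output "random".

## 6 Analysis

We prove the following formal versions of Theorems 1.1 and 1.2.

**Theorem 6.1.** *Let $K\ge1$ and $\varepsilon>0$ be constants. Let $\mathcal A$ be a release algorithm for directed cuts, or for induced counts, with error $(K,\alpha)$ and $\alpha=O(n^{1+1/300})$. There is a constant $\nu>0$ such that Algorithm 1 recovers $z$ with probability $1-o(1)$, for the parameters of Section 5.1. Under Conjecture 4.4, $\mathcal A$ therefore does not run in polynomial time.*

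**Theorem 6.2.** *Let $\gamma\in(0,1/2)$ and $\varepsilon>0$ be constants. Let $\mathcal A$ be a release algorithm for densities with error $(K,\beta)=(n^{\gamma/8},n^{1/2-\gamma})$. Then Algorithm 2 detects a planted clique of size $\lfloor m^{1/2-\gamma/8}\rfloor$ with error probability $o(1)$. Under Conjecture 4.3, $\mathcal A$ therefore does not run in polynomial time.*

Sections 6.1 and 6.2 prove these theorems. Section 6.3 contains the unconditional evidence for Theorem 1.1.

### 6.1 Directed Cuts

We first analyze one round with $\pi$ equal to the identity and with arbitrary fixed secrets $x,z$. All estimates are uniform in $x$ and $z$.

We need only two consequences of success. For all $S\subseteq L$ and $T\subseteq R$,
$$w(S\times T)\le K|G\cap(S\times T)|+\alpha,\tag{3}$$
and
$$w(L\times R)\ge|G|/K-3\alpha.\tag{4}$$
For directed cuts, these follow from $w\ge0$ and the cuts $X=S\cup(R\setminus T)$ and $X=L$. For induced counts, we forget the orientations. Then (3) follows from the set $S\cup T$, and (4) follows from the sets $V$, $L$, and $R$.

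Since $n\le2d=2t^{285}$, we have
$$\alpha=O(d\,t^{0.95})=o(NB).\tag{5}$$

#### 6.1.1 Rectangles in the Host

Call a slot $(i,s,j)$ *conflicting* if $(s,z_i)\notin P$. We begin with a good event for the random variables in the slots.

**Lemma 6.3.** *The following event $\mathcal T$ has probability $1-o(1)$:*

1. *every variable occurs in at most $2t$ slots;*
2. *at least half of the slots are kept;*
3. *every variable occurs in at most $200$ conflicting slots.*

*Proof.* The number of slots of a variable is binomial with mean $t$. By a Chernoff bound, item 1 fails with probability at most $de^{-t/3}$.

A slot is discarded with probability at most $B/d=t/N$. By Markov's inequality, item 2 fails with probability at most $2t/N$.

By Lemma 4.6, at most $td/h=d/t^2$ slots are conflicting. A given variable occurs in at least $200$ of them with probability at most $(d/t^2)^{200}d^{-200}=t^{-400}$. There are $t^{285}$ variables, so a union bound gives item 3. ∎

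For $I\subseteq[N]$ and $y\in[q]^N$, define
$$S(I,y)=\{u:\ (s,y_i)\in P\text{ for every kept slot }(i,s,j)\text{ of }u\text{ with }i\in I\},$$
$$T(I,y)=\{(i,v):\ i\in I\text{ and }v\text{ contains a pair with second coordinate }y_i\}.$$

**Lemma 6.4.** *Every host edge in $S(I,y)\times T(I,y)$ has class $(i,y_i)$ for some $i\in I$.*

*Proof.* Suppose that the edge comes from the slot $(i,s,j)$ and the value $a$. Its right endpoint shows that $i\in I$ and that $v(s,a)$ contains a pair $(s',y_i)$. If $a\ne y_i$, then Lemma 4.6 gives $(s,y_i)\notin P$. This excludes the left endpoint from $S(I,y)$. ∎

Call the classes $(i,z_i)$ *planted* and all others *decoys*. Let $H^{\rm dec}$ be the set of edges in decoy classes. For $\omega\in\{0,1\}$, let $H^\omega$ be the set of edges in planted classes whose slot $(i,s,j)$ satisfies $x_{u(i,s,j)}\oplus\tau_{i,s}=\omega$.

The next lemma says that the output stays on the host, spreads over the classes, and nearly avoids $H^0$.

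**Lemma 6.5.** *If $\mathcal T$ and (3) hold, then:*

- *(a) $w((L\times R)\setminus H)\le32th\alpha$;*
- *(b) $w(H)-\bar w(H)\le4q\alpha$;*
- *(c) $w(H^0)\le1600\,(K|G\cap H^0|+\alpha)$.*

*Proof.* Suppose that a random rectangle $S\times T$ contains each pair of a set $Q$ with probability at least $p$. Averaging (3) and using $w\ge0$ gives
$$p\,w(Q)\le K\,\mathbb E|G\cap(S\times T)|+\alpha.\tag{6}$$
We apply this inequality three times.

*(a)* Put each selector in $I$ with probability $1/(4t)$, and each $s\in[q]$ in $\Sigma$ with probability $1/(2h)$, all independently. Let $S$ contain each variable whose kept slots $(i,s,j)$ with $i\in I$ all have $s\in\Sigma$. Let $T$ contain each $(i,v)$ such that $i\in I$ and no first coordinate of $v$ lies in $\Sigma$. Then $S\times T$ contains no host edge.

Fix a pair $(u,(i,v))\notin H$. With probability at least $1/(8t)$, the set $I$ contains $i$ and no other selector in which $u$ occurs. With probability at least $1/2$, the set $\Sigma$ avoids the $h$ first coordinates of $v$.

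If $u$ has a kept slot $(i,s,j)$, we also need $s\in\Sigma$. This $s$ is not a first coordinate of $v$, because the pair is not a host edge. So this last event is independent of the previous two and has probability $1/(2h)$. Hence (6) applies with $p=1/(32th)$.

*(b)* Let $\mathcal C$ be the set of classes with $w(H_c)>4KB$, and let $Q$ be the union of their edges. Draw $y$ uniformly from $[q]^N$, and let $I=\{i:(i,y_i)\in\mathcal C\}$. Use the rectangle $S([N],y)\times T(I,y)$.

Since $S([N],y)\subseteq S(I,y)$, Lemma 6.4 shows that the rectangle contains at most $B|\mathcal C|/q$ host edges in expectation. An edge of class $(i,a)\in\mathcal C$ is covered if $y_i=a$ and every other kept slot $(i',s',j')$ of its left endpoint has $(s',y_{i'})\in P$. All these slots have $i'\ne i$, so the probability is at least $(1-2t/h)/q\ge1/(2q)$. By (6),
$$w(Q)\le2KB|\mathcal C|+2q\alpha\le w(Q)/2+2q\alpha.$$
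Finally, $w(H)-\bar w(H)=w(Q)$.

*(c)* For each $(i,v)\in T([N],z)$, there is a unique $s$ with $(s,z_i)\in v$. Set $\tau(i,v)=\tau_{i,s}$. Put each selector in $I$ independently with probability $1/400$, draw a uniform bit $\omega$, and let
$$S=\{u\in S(I,z):x_u=\omega\},\qquad T=\{(i,v)\in T(I,z):\tau(i,v)=\omega\}.$$
By Lemma 6.4, every host edge in $S\times T$ belongs to $H^0$.

Conversely, take an edge of $H^0$ with selector $i$ and left endpoint $u$. Its slot is not conflicting, and it is the only slot of $u$ in selector $i$. The edge is covered if $i\in I$, if $I$ avoids the at most $200$ selectors in which $u$ has a conflicting slot, and if $\omega=x_u$. This has probability at least $\frac1{400}\cdot\frac12\cdot\frac12$, and (6) gives the claim. ∎

#### 6.1.2 Separation of the Scores

We now use privacy to tell the planted classes from the decoys.

**Lemma 6.6.** *Let $\mu_{\rm dec}$ and $\mu_{\rm pl}$ be the expected averages of $X_c$ over the decoy classes and the planted classes, respectively. Then*
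$$\mu_{\rm dec}\ge\frac{e^{-\varepsilon}}{16K}-o(1),\qquad\mu_{\rm pl}\le(1600+4e^\varepsilon)K\nu+o(1).$$

*Proof.* Let $\mathcal E$ be the event that $\mathcal T$ holds and $\mathcal A$ succeeds. It has probability $1-o(1)$.

We apply Lemma 4.5 conditionally on the variables in all slots and on all bits $\tau_{i,s}$. This conditioning fixes $H$ and makes its labels independent. An edge is absent from $G$ with probability $1/2$ in $H^{\rm dec}$, with probability $\nu$ in $H^1$, and with probability $1-\nu$ in $H^0$. Each $\bar w_e$ is then a function of $w$ alone, with values in $[0,4KB]$. Note that $4KB\delta=o(1)$, and that the planted classes always have total $\bar w$-weight at most $4KNB$.

**Decoy Classes.** Put $W=qNB$, so that $|G|\le|H|\le W$. On $\mathcal E$, inequalities (4) and (5) and parts (a) and (b) of Lemma 6.5 give
$$\bar w(H^{\rm dec})\ge\frac{|G|}K-(3+32th+4q)\alpha-4KNB=\frac{|G|}K-o(W).$$

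On $\mathcal T$, we have $|H|\ge\frac{NB}2\,q(1-1/h)\ge W/4$. Given only the variables in the slots, every label is a uniform bit. Hence $\mathbb E[|G|\mathbf 1_{\mathcal E}]\ge W/8-o(W)$, and so
$$\mathbb E\bar w(H^{\rm dec})\ge\frac W{8K}-o(W).$$
Summing the lower bound of Lemma 4.5 over $H^{\rm dec}$ yields
$$\mathbb E\bar w(H^{\rm dec}\setminus G)\ge\frac{e^{-\varepsilon}W}{16K}-o(W).$$
Dividing by $(q-1)NB\le W$ proves the first claim.

**Planted Classes.** Summing the upper bound of Lemma 4.5 over $H^1$ gives
$$\mathbb E\bar w(H^1\setminus G)\le4e^\varepsilon K\nu NB+o(NB).$$
For $H^0$, use Lemma 6.5(c) on $\mathcal E$ and the bound $4KNB$ off $\mathcal E$. Since $\mathbb E|G\cap H^0|\le\nu NB$, inequality (5) gives
$$\mathbb E\bar w(H^0)\le1600K\nu NB+o(NB).$$
Add the two bounds and divide by $NB$. ∎

#### 6.1.3 Proof of Theorem 6.1

*Proof.* Choose
$$\nu=\frac{e^{-\varepsilon}}{64K^2(1600+4e^\varepsilon)}.$$
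For large $t$, the two bounds of Lemma 6.6 then differ by at least $e^{-\varepsilon}/(32K)$.

Fix $x$ and $z$. In each round, the permuted samples are distributed as samples for $x$ and a permuted secret $z'$. Their conditional law given $\pi$ depends only on $z'$. They are therefore independent of $\pi$ given $z'$.

Also given $z'$, the class $\pi(i,a)$ is uniform over the planted classes if $a=z_i$, and uniform over the decoy classes otherwise. The expected contribution of a round to the score of $(i,a)$ thus satisfies the corresponding bound of Lemma 6.6.

The rounds are independent, and their contributions lie in $[0,4K]$. By Hoeffding's inequality and a union bound, every $(i,z_i)$ has the strictly lowest score for its selector, except with probability $Nq\,e^{-\Omega(M)}=o(1)$.

Finally, $N=q^2$, and $\lambda=M/t\le q^{-1/100}$ for large $t$. The parameters therefore lie in the range of Conjecture 4.4, and Algorithm 1 runs in polynomial time whenever $\mathcal A$ does. ∎

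### 6.2 Subgraph Densities

We now use the notation of Section 5.2. The first lemma states the smoothing effect of subsampling.

**Lemma 6.7 (Subsampling).** *Fix $r>2$, and let $\rho>0$ be sufficiently small in terms of $r$. Let $F$ be a uniformly random subset of a finite set, and let $F'$ keep each element of $F$ independently with probability $\rho$. Let $f$ take values in $[0,\Lambda]$, with $\mu=\mathbb Ef(F')>0$. Then*
$$\Pr_F\Big[\mathbb E[f(F')\mid F]\ge\mu/2\Big]\ge\tfrac14(\mu/\Lambda)^{2/r}.$$

*Proof.* Let $p=\rho/2$. For one element, let $Z$ and $Z'$ indicate membership in $F$ and $F'$. Then
$$\mathbb E\left[\frac{Z'-p}{\sqrt{p(1-p)}}\ \middle|\ Z\right]=\sigma\,(2Z-1),\qquad\text{where }\sigma=\sqrt{\frac p{1-p}}.$$
Expand $f$ in the orthonormal $p$-biased Fourier basis. The identity shows that $\bar f(F)=\mathbb E[f(F')\mid F]$ satisfies
$$\|\bar f\|_2^2=\sum_J\sigma^{2|J|}\hat f(J)^2.$$

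For small $\rho$, we have $(r-1)p^{2/r}\le1-p$, which is equivalent to $\sigma\le p^{1/2-1/r}/\sqrt{r-1}$. Theorem A.1 then gives
$$\|\bar f\|_2\le\|f\|_{r/(r-1)}\le\Lambda^{1/r}\mu^{1-1/r}.$$
Since $\mathbb E\bar f=\mu$, Fact A.2 completes the proof. ∎

We treat the two input distributions in turn.

**Lemma 6.8.** *If the input is $G(m,1/2)$, then with probability $1-o(1)$, every pair $e\subseteq V_0$ has some $j$ with $g(F_{e,j},e)\ge2\theta$.*

*Proof.* Fix $e$ and $j$, and let $\mu=\mathbb Eg(F_{e,j},e)$. In a probe, $(\pi(F'),\pi(e))$ is distributed as $(G-e',e')$, where $G\sim G(n,\rho/2)$ and $e'$ is an independent uniform pair.

When $\mathcal A(G)$ succeeds, every pair has weight at most $K+2\beta\le\Lambda$, and the total weight is at least $|G|/K-\beta n$. By (1), for large $n$,
$$\mu\ge e^{-\varepsilon}\left[\Big(1-\frac1n\Big)\frac\rho{2K}-\frac{2\beta}{n-1}-\delta\Lambda\right]\ge\frac{e^{-\varepsilon}n^{-\gamma/4}}3=4\theta.$$
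In particular, $\mu/\Lambda\ge1/n$.

Apply Lemma 6.7 to the pairs other than $e$, with $r=32/\gamma$, where $f(F')$ is the expected value of the probe given $F'$. It shows that $g(F_{e,j},e)\ge2\theta$ with probability at least $n^{-\gamma/16}/4$.

For fixed $e$, the graphs $F_{e,1},\dots,F_{e,M}$ use disjoint sets of pairs, so they are independent. All $M$ trials fail with probability at most $\exp(-n^{\gamma/16}/4)$. A union bound over $e$ finishes the proof. ∎

**Lemma 6.9.** *If the input has a planted clique of size $\lfloor m^{1/2-\gamma/8}\rfloor$, then with probability $1-o(1)$, some pair $e\subseteq V_0$ has $g(F_{e,j},e)<\theta/2$ for all $j$.*

*Proof.* Let $I$ be the planted set. Since $n\le m=O(Mn)$, each $|I\cap V_j|$ has mean $\Omega(n^{1/2-\gamma/4})$. By a Chernoff bound, with probability $1-o(1)$, all these intersections have at least half their mean size. Condition on such an $I$, and fix a pair $e\subseteq I\cap V_0$.

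The set $S=(I\cap V_j)\cup e$ is independent in $F_{e,j}$. The law of the subsample $F'$ is invariant under permutations of $S$. Hence, given $\pi(F')$ and $\pi(S)$, the pair $\pi(e)$ is uniform among the pairs of $\pi(S)$.

On success, these pairs have total weight at most $\beta|S|$. Therefore
$$\mathbb Eg(F_{e,j},e)\le\frac{2\beta}{|S|-1}+\frac\Lambda n=O(n^{-3\gamma/4}).$$
By Markov's inequality and a union bound, some $j$ violates the claim with probability $O(Mn^{-3\gamma/4}/\theta)=O(n^{-3\gamma/8})$. ∎

*Proof of Theorem 6.2.* By Hoeffding's inequality, an estimate differs from its mean by more than $\theta/2$ with probability at most $2\exp(-n^3\theta^2/(2\Lambda^2))\le e^{-\Omega(n)}$. So all estimates are within $\theta/2$ with probability $1-o(1)$. Lemmas 6.8 and 6.9 then show that Algorithm 2 is correct under both distributions. It runs in polynomial time whenever $\mathcal A$ does. ∎

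### 6.3 Unconditional Evidence

We first apply the low-degree method [Hop18] to the hidden-row XOR problem. Let $\mathbb P$ be its input distribution. Let $\mathbb Q$ be the same distribution with all tables uniformly random.

**Proposition 6.10.** *Suppose that $\lambda\le1/4$. Let $f$ be a polynomial of degree at most $2N/q$ in the table entries, whose coefficients depend arbitrarily on the variables in the slots. Then*
$$|\mathbb E_{\mathbb P}f-\mathbb E_{\mathbb Q}f|\le2\sqrt{\lambda\operatorname{Var}_{\mathbb Q}f}.$$

*Proof.* Let $\mathbf u$ list the variables in all slots of all $Nb$ samples. For a set $\Phi$ of table entries, let $\chi_\Phi\in\{\pm1\}$ be their parity. These parities are orthonormal under $\mathbb Q$. By Cauchy–Schwarz, it suffices to show that
$$\mathbb E_{\mathbf u}\sum_{1\le|\Phi|\le2N/q}\mathbb E_{\mathbb P}[\chi_\Phi\mid\mathbf u]^2\le4\lambda.$$

A term vanishes unless three conditions hold:

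1. for each selector, all its entries in $\Phi$ have the same row index;
2. each sample has an even number of entries in $\Phi$;
3. each variable occurs an even number of times among the slots of $\Phi$.

These conditions come from averaging over the decoy rows, the bits $\tau$, and $x$, respectively. If they hold and $\Phi$ meets $c$ selectors, then the term is at most $q^{-2c}$. A set $\Psi$ of slots that meets $c$ selectors has $q^c$ choices of rows. It therefore contributes at most $q^{-c}$ times the probability of condition 3.

Let $|\Psi|=2\ell$. Condition 3 requires a perfect matching of the slots into pairs with equal variables. So it has probability at most $(2\ell-1)!!\,d^{-\ell}\le2^\ell\ell!\,d^{-\ell}$.

By condition 2, $\Psi$ can be listed in at least $\ell!$ ways as a sequence of $\ell$ pairs of slots, each pair inside one sample. We count these sequences with weight $q^{-c}$. Each pair uses either a new selector, with total weight at most $N/q$, or one of at most $\ell$ earlier selectors. There are then at most $bk^2/2$ choices for the pair.

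For $\ell\le N/q$, the sets of size $2\ell$ thus contribute at most
$$\frac1{\ell!}\left(\Big(\frac Nq+\ell\Big)\frac{bk^2}2\right)^{\ell}\frac{2^\ell\ell!}{d^\ell}\le(2\lambda)^\ell.$$
These bounds sum to at most $4\lambda$. ∎

For the parameters of Section 5.1, the degree bound is $2q\ge n^{1/4}$, and $\lambda=o(1)$. This is evidence for Conjecture 4.4 and not a proof of it. Low-degree bounds do not imply computational hardness in general [Mao26].

Next we consider semidefinite certificates. A *fractional directed cut* is a positive semidefinite matrix indexed by $\{0\}\cup V$ with the following property. Each principal submatrix on $\{0,u,v\}$ is the second-moment matrix of $(1,X_u,X_v)$ for some random bits $X_u,X_v$. The matrix gives the arc $(u,v)$ the value $\mathbb E[X_u(1-X_v)]$.

Ordinary directed cuts are a special case. Accuracy is defined as in Definition 4.1, with arcs weighted by their values.

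**Proposition 6.11.** *Let $K$ be constant. A release algorithm that, on success, is $(K,\alpha)$-accurate on all fractional directed cuts has $\alpha=\Omega(n^{3/2})$, regardless of its running time.*

*Proof.* Assume that $\alpha\le n^{3/2}$. Split $V$ evenly into $L$ and $R$, and let $G$ keep each arc of $L\times R$ with probability $1/2$. Set $D_{uv}=1-2\cdot\mathbf 1_{(u,v)\in G}$ for $u\in L$ and $v\in R$. By Fact A.3, there is some $\kappa=\Theta(n^{-1/2})$ such that $\kappa\|D\|\le1/8$ with probability $1-O(e^{-n})$.

Activate both sides with probability $4\kappa$, and otherwise activate one uniformly chosen side. Let $Z_v$ be an independent uniform bit if the side of $v$ is active, and let $Z_v=0$ otherwise. Then $\mathbb EZ_v=1/4+\kappa$, and $\mathbb EZ_uZ_v=\kappa$ for $u\in L$, $v\in R$. Conditioning on the active sides shows that the second-moment matrix of $(1,Z)$ dominates $\mathrm{diag}(0,I/8)$.

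Add $\kappa D$ to its $L\times R$ block, and $\kappa D^\top$ to its $R\times L$ block. If $\kappa\|D\|\le1/8$, the matrix stays positive semidefinite. The changed entries are $0$ on arcs of $G$ and $2\kappa$ on the other pairs, and both values are consistent with the marginals.

Substitute $X_u=Z_u$ on $L$ and $X_v=1-Z_v$ on $R$. This gives a fractional directed cut on which $G$ has value zero. Thus, except with probability $O(1/n)$,
$$2\kappa\,w((L\times R)\setminus G)\le\alpha.$$

Now restrict $w$ to $L\times R$, and replace it by zero if an entry exceeds $K+\alpha$ or the total exceeds $Kn^2+\alpha$. By (3), this changes nothing on success. By (4) and Lemma 4.5, $\mathbb Ew((L\times R)\setminus G)=\Omega(n^2)$. The exceptional event contributes only $O(n)$ to this expectation. Hence $\alpha=\Omega(\kappa n^2)=\Omega(n^{3/2})$. ∎

## 7 Conclusion

A private synthetic graph must contain new edges, and multiplicative accuracy requires them to avoid every large sparse region of the input. We turned this requirement into algorithms for two planted problems. Under planted clique, this determines the polynomial-time error exponent for subgraph densities. Under Conjecture 4.4, it separates directed cuts from undirected cuts.

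The main remaining question is whether Theorem 1.1 follows from a standard assumption. It is also open whether any polynomial-time algorithm achieves error $n^{3/2-\Omega(1)}$ for directed cuts. Finally, our proofs use nonnegative output weights, so they do not apply to signed graphs or to general data structures.

## A Deferred Preliminaries

### A.1 Probabilistic Inequalities

Besides the usual Chernoff and Hoeffding bounds, which also hold for sampling without replacement, we use the following facts.

**Theorem A.1 (General Hypercontractivity; [OD14, Chapter 10]).** *Let $f$ be a real function of independent $\mathrm{Bernoulli}(p)$ bits, where $p\le1/2$. Let $\hat f(J)$ be its coefficients in the orthonormal $p$-biased Fourier basis. If $r>2$ and $0\le\sigma\le p^{1/2-1/r}/\sqrt{r-1}$, then*
$$\sum_J\sigma^{2|J|}\hat f(J)^2\le\|f\|_{r/(r-1)}^2.$$

**Fact A.2 (Paley–Zygmund).** *If $Z\ge0$ and $0<\mathbb EZ^2<\infty$, then $\Pr[Z\ge\mathbb EZ/2]\ge(\mathbb EZ)^2/(4\mathbb EZ^2)$.*

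**Fact A.3 ([Ver18, Section 4.4]).** *Consider a matrix with at most $n$ rows and columns. Suppose that its entries have mean zero, are bounded by a constant, and are independent (or independent subject to symmetry). Then its operator norm is $O(\sqrt n)$ with probability $1-O(e^{-n})$.*

### A.2 Induced Matchings

*Proof of Lemma 4.6.* Let $\ell=6\log_2h$, which is a multiple of $12$, and identify $[q]$ with $[16]^\ell$. The binary entropy of $1/4$ is less than $5/6$, so
$$\sum_{j\le\ell/4}\binom\ell j<2^{5\ell/6}.$$
Let $P$ consist of the pairs of strings that agree in fewer than $\ell/4$ positions. In any row or column, the fraction of pairs outside $P$ is at most $\binom\ell{\ell/4}16^{-\ell/4}\le2^{-\ell/6}=1/h$. This is property 1.

Next, construct a binary linear code $C$ of length $\ell$, dimension $\ell/6$, and distance at least $\ell/4$. While the dimension is below $\ell/6$, the balls of radius $\ell/4$ around the codewords do not cover $\{0,1\}^\ell$. We may therefore add an uncovered word to the basis. This takes time $2^{O(\ell)}=\mathrm{poly}(q)$.

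A codeword $c$ acts on $(s,a)$ by exchanging the symbols of $s$ and $a$ on the support of $c$. This group action preserves the positions of agreement, so it acts on $P$. The blocks are its orbits.

If $c\ne0$ maps $(s,a)\in P$ to $(s',a')$, then $s$ and $a'$ agree on the support of $c$. Thus $(s,a')\notin P$, which is property 2. In particular $a'\ne a$, so every orbit has size $|C|=h$. ∎

## B The Upper Bounds in Table 1

These bounds follow from known methods. We include them to show that Theorem 1.2 is tight and that both gaps are computational.

**Polynomial Time.** Apply randomized response to the adjacency matrix $A$ and remove the bias, obtaining $\tilde A$. By Fact A.3, $\|\tilde A-A\|=O(\sqrt n)$ with high probability.

By semidefinite programming, find a nonnegative matrix $W$ with zero diagonal that minimizes $\|W-\tilde A\|$ up to an additive $1$. In the undirected case, also require $W$ to be symmetric. Since $A$ is feasible, $\|W-A\|=O(\sqrt n)$. The error on $S\times T$ is therefore $O(\sqrt{n|S||T|})$. This gives $O(n^{3/2})$ for directed cuts and $O(\sqrt n)$ for densities.

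**Exponential Time.** We use the following result.

**Theorem B.1 ([GGK+25, Theorem 3.1]).** *Let $\varepsilon\in(0,1]$, $\delta,p\in(0,1)$, and $\zeta\in(0,1/2)$. For $s$ records from a domain $\mathcal X$ and a family $\mathcal F$ of counting queries, there is an $(\varepsilon,\delta)$-DP algorithm that outputs a nonnegative histogram. With probability $1-p$, it preserves every query within a factor $1\pm\zeta$ and additive error*
$$\tilde O\left(\frac{(\log s\,\log(1/\delta))^{3/2}\sqrt{\log|\mathcal X|}\,\log(|\mathcal F|/p)}{\zeta\varepsilon}\right).$$

Use one record per pair of vertices, with a dummy value for each non-edge. There are at most $2^n$ directed cuts, which gives additive error $\tilde O(n)$.

For densities, run the algorithm once for each $j\le\lceil\log_2n\rceil$, on the sets $S$ with $2^{j-1}<|S|\le2^j$. Divide the privacy and failure budgets evenly among the runs. Run $j$ has $\log|\mathcal F|=O(2^j\log n)$, so its estimates $\hat e_S$ have additive error $\alpha_j=2^j\,\mathrm{polylog}(n)$.

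Output any $w\ge0$ such that, for every $j$ and every set $S$ of run $j$,
$$(1-\zeta)\,w\big(\tbinom S2\big)-\alpha_j\le\hat e_S\le(1+\zeta)\,w\big(\tbinom S2\big)+\alpha_j.$$
Output zero if no such $w$ exists. When all runs succeed, the input graph satisfies these constraints. Every solution then has density error $\big(\frac{1+\zeta}{1-\zeta},\ \mathrm{polylog}(n)\big)$.
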